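\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{Tight Bounds on Sparsifying $k$-Submodular Functions\\ and Tractable Valued CSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sums of non-negative submodular functions on $n$ elements were recently shown to have $(1\pm\eps)$-sparsifiers with $O(n^2\log(n)/\eps^2)$ terms. For the extensions of submodularity to more than two labels, such as bisubmodular and $k$-submodular functions, the right size has remained open. We determine it, and place the answer in a classification of finite-valued constraint satisfaction problems. Our results are as follows:
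\begin{enumerate}
\item For every fixed $k\ge2$, sums of non-negative $k$-submodular functions of any arity have sparsifiers with $O(n^3/\eps^2)$ terms. This is optimal for $n^{-1/2}\le\eps\le1/300$. Already for bisubmodular terms of arity five, sparsifiers need $\Omega(n^3/\eps^2)$ terms and arbitrary sketches need $\Omega(n^3/\eps^2)$ bits.
\item Sums of non-negative functions expressible over a finite-valued core language have polynomial-size sparsifiers if and only if the language is on the tractable side of the dichotomy of Thapper and \v{Z}ivn\'y (JACM 2016). At any fixed arity $r$, tractable languages need only $O(n^3/\eps^2)$ terms, while all others need $\binom nr$.
\item For tractable languages which can fix and release a variable by means of a switch, the worst-case size at fixed arity is either nearly quadratic or cubic, and we give the criterion separating the two cases. Submodular functions on any finite lattice have nearly quadratic sparsifiers at all arities.
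\end{enumerate}
The common tool is a lift which replaces an assignment by the set of pairs of labels it contains. In a tractable language, the pairs that a term forbids always determine where it vanishes. The extra factor of $n$ appears when they do not also determine its value.
\end{abstract}

\section{Introduction}

How many terms of a large sum must be kept if we only wish to know its value approximately, but on every input? Bencz\'ur and Karger \cite{BK96} showed that for the cut function of an $n$-vertex graph, $\widetilde O(n/\eps^2)$ reweighted edges are enough. Kogan and Krauthgamer \cite{KK15} asked the same question for hypergraphs and for constraint satisfaction problems (CSPs), and Chen, Khanna, and Naor's\footnotemark[0]
``````latex
\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

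\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{Tight Bounds on Sparsifying $k$-Submodular Functions\\ and Tractable Valued CSPs}
\author{}

\begin{document}
\maketitle

\begin{abstract}
Sums of non-negative submodular functions on $n$ elements were recently shown to have $(1\pm\eps)$-sparsifiers with $O(n^2\log(n)/\eps^2)$ terms. For the extensions of submodularity to more than two labels, such as bisubmodular and $k$-submodular functions, the right size has remained open. We determine it, and place the answer in a classification of finite-valued constraint satisfaction problems. Our results are as follows:
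\begin{enumerate}
\item For every fixed $k\ge2$, sums of non-negative $k$-submodular functions of any arity have sparsifiers with $O(n^3/\eps^2)$ terms. This is optimal for $n^{-1/2}\le\eps\le1/300$. Already for bisubmodular terms of arity five, sparsifiers need $\Omega(n^3/\eps^2)$ terms and arbitrary sketches need $\Omega(n^3/\eps^2)$ bits.
\item Sums of non-negative functions expressible over a finite-valued core language have polynomial-size sparsifiers if and only if the language is on the tractable side of the dichotomy of Thapper and \v{Z}ivn\'y (JACM 2016). At any fixed arity $r$, tractable languages need only $O(n^3/\eps^2)$ terms, while all others need $\binom nr$.
\item For tractable languages which can fix and release a variable by means of a switch, the worst-case size at fixed arity is either nearly quadratic or cubic, and we give the criterion separating the two cases. Submodular functions on any finite lattice have nearly quadratic sparsifiers at all arities.
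\end{enumerate}
The common tool is a lift which replaces an assignment by the set of pairs of labels it contains. In a tractable language, the pairs that a term forbids always determine where it vanishes. The extra factor of $n$ comes from terms for which they do not also determine the value.
\end{abstract}

\section{Introduction}

How many terms of a large sum must be kept if we wish to know its value approximately on every input? Bencz\'ur and Karger \cite{BK96} showed that for the cut function of an $n$-vertex graph, $\widetilde O(n/\eps^2)$ reweighted edges are enough. Kogan and Krauthgamer \cite{KK15} raised the same question for hypergraphs and for constraint satisfaction problems (CSPs), and it has since been studied for many families of terms.

To state the question formally, let $D$ be a finite set of labels and let $F=f_1+\dots+f_m$, where $f_i:D^n\to\R_{\ge0}$. A $(1\pm\eps)$-sparsifier of $F$ is a vector $w\in\R^m_{\ge0}$ such that for all $x\in D^n$,
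\[
(1-\eps)F(x)\le\sum_i w_if_i(x)\le(1+\eps)F(x).
\]
Its size is the number of non-zero weights.

When $D=\{0,1\}$ and the terms are submodular, the problem was posed by Rafiey and Yoshida \cite{RY22} and is by now well understood. Symmetric terms have sparsifiers of size $\widetilde O(n/\eps^2)$ by the work of Jambulapati, Lee, Liu, and Sidford \cite{JLLS23}, and Khanna, Putterman, and Sudan \cite{KPS24} extended this to monotone terms. For general terms, directed cuts force size $\Omega(n^2)$. Kenneth and Krauthgamer \cite{KK24} gave the first polynomial upper bound, $O(n^3/\eps^2)$, and conjectured that the right exponent is two. Bao, Cai, Chen, He, and Zhang \cite{BCCHZ26} recently confirmed this with a bound of $O(n^2\log(n)/\eps^2)$.

With more than two labels, submodularity has many inequivalent extensions. A prominent one is \emph{$k$-submodularity} \cite{HK12}, in which each element is either left out or placed in one of $k$ sets. The case $k=1$ is submodularity, and the case $k=2$ is \emph{bisubmodularity}. These functions include rank functions of delta-matroids and the half-integral relaxations used in parameterized algorithms \cite{IWY16}. They are one family among the tractable finite-valued CSPs, which were characterized by Thapper and \v{Z}ivn\'y \cite{TZ16}. We describe our results for this family first, and then for the general setting.

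\subsection{Tight Bounds for \texorpdfstring{$k$}{k}-Submodular Sparsification}

Sparsification of $k$-submodular functions was first considered by Kudla and \v{Z}ivn\'y \cite{KZ23}. They bound the size in terms of the instance-dependent quantity $\sum_i\max_x f_i(x)/F(x)$, and give an efficient algorithm for monotone terms of low curvature. Bao et al.\ \cite{BCCHZ26} ask whether the techniques behind their nearly quadratic bound can be applied to $k$-submodular functions. We know of no earlier polynomial upper bound for general $k$-submodular terms, and of no lower bound that is superquadratic in $n$.

We show that the nearly quadratic bound fails as soon as $k\ge2$, and find the optimal dependence on both $n$ and $\eps$:

\begin{theorem}\label{thm:ksub}
Let $k\ge2$. Every sum of non-negative $k$-submodular functions on $n$ variables has a $(1\pm\eps)$-sparsifier of size $O(k^2\log(k)\,n^3/\eps^2)$.

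Conversely, for all large $n$ and all $n^{-1/2}\le\eps\le1/300$, there is such a sum, with terms of arity five, for which every $(1\pm\eps)$-sparsifier has size $\Omega(n^3/\eps^2)$. Moreover, any $(1\pm\eps)$-sketching scheme for such sums needs $\Omega(n^3/\eps^2)$ bits in the worst case.

The bounds for $k=2$ also hold for $\alpha$-bisubmodular functions, for every $\alpha\in(0,1]$.
\end{theorem}

The $\alpha$-bisubmodular functions were introduced by Huber, Krokhin, and Powell \cite{HKP14}. Together with submodular functions on chains, they account for all tractable finite-valued core languages on three labels.

The main new ingredient is the lower bound. We construct a bisubmodular function in which three variables act as a gate for the other two. A sum of such functions can be arranged in $\Omega(n^2)$ groups, any one of which can be opened while all the others vanish. An open group behaves like a constant minus the number of edges between two vertex sets of a bipartite graph, and this forces it to keep $\Omega(n/\eps^2)$ terms.

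\subsection{A Sparsification Dichotomy for Finite-Valued CSPs}

For $\{0,1\}$-valued terms, Brakensiek and Guruswami \cite{BG25} showed that the sparsifier size is governed by non-redundancy and chain length, and Khanna, Putterman, and Sudan \cite{KPS26} developed a corresponding theory for real values. Such results turn sparsification into an extremal problem, which must still be solved for each family of terms. We ask for the answer for the families that arise in the complexity theory of valued CSPs.

A \emph{language} $\Gamma$ is a finite set of rational-valued functions over $D$. Its \emph{gadgets} are the functions built from it by weighted sums, additive constants, fixing variables, and minimizing over auxiliary variables. As is customary, we take $\Gamma$ to be a \emph{core}, meaning that no label can be discarded without affecting the optimum of some instance. By \cite{TZ16}, either a core has a binary symmetric fractional polymorphism, in which case we call it \emph{tractable} and linear programming minimizes its instances exactly, or its minimization problem is NP-hard. We show that the same condition decides sparsifiability:

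\begin{theorem}\label{thm:dichotomy}
Let $\Gamma$ be a core, $2\le r\le n$, and $0<\eps<1$.
\begin{enumerate}
\item If $\Gamma$ is tractable, then every sum of non-negative gadgets of arity at most $r$ has a $(1\pm\eps)$-sparsifier of size $O(r^\kappa n^3/\eps^2)$. Here $\kappa$ and the implied constant depend only on $\Gamma$.
\item Otherwise, there is a sum of $\binom nr$ non-negative gadgets of arity $r$ from which no $(1\pm\eps)$-sparsifier can omit any term.
\end{enumerate}
\end{theorem}

No complexity assumption is involved. When the arity is unrestricted, the size is polynomial in the first case and exponential in the second. When the arity is fixed, the exponent three works for all tractable cores on all label sets, and Theorem~\ref{thm:ksub} shows that it cannot be lowered.

\subsection{Quadratic versus Cubic Sparsifiers}

Our last results explain which tractable languages behave like submodular functions and which behave like bisubmodular ones. Say that a non-negative function $f$ \emph{forbids} an assignment to two of its variables if no zero of $f$ extends that assignment. Call $f$ \emph{pair-determined} if $f(x)$ depends only on which forbidden pairs occur in $x$.

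For the lower bounds, we assume that the language has \emph{switches}. These are gadgets which force a variable to a given label when they are on, and leave it free when they are off. Directed edges are switches over two labels, and binary $k$-submodular functions provide switches for every $k$.

\begin{theorem}\label{thm:threshold}
Let $\Gamma$ be a tractable core with switches.
\begin{enumerate}
\item Suppose every non-negative gadget is pair-determined. Then sums over any fixed finite set of non-negative gadgets have $(1\pm\eps)$-sparsifiers of size $\widetilde O(n^2/\eps^2)$, and some gadget requires size $\Omega(n^2)$.
\item Otherwise, such sums have $(1\pm\eps)$-sparsifiers of size $O(n^3/\eps^2)$, and some gadget requires size $\Omega(n^3/\eps^2)$ for $n^{-1/2}\le\eps\le\eps_0$, where $\eps_0>0$ depends only on $\Gamma$.
\end{enumerate}
\end{theorem}

Thus, for a core with switches, the supremum of the sparsification exponents of its gadgets is $2$, $3$, or $\infty$. The cubic behavior is not caused by the number of labels alone:

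\begin{theorem}\label{thm:lattice}
For any fixed finite lattice $D$, every sum of non-negative submodular functions on $D^n$ has a $(1\pm\eps)$-sparsifier of size $O(n^2\log(n)/\eps^2)$.
\end{theorem}

We leave open the optimal dependence on $k$ in Theorem~\ref{thm:ksub}, whether the factor $r^\kappa$ is needed in Theorem~\ref{thm:dichotomy}, and which exponents are possible for tractable cores without switches.

\subsection{Overview}

We work throughout with the $O(n^2)$ pairs of labels that an assignment can contain. Lifting to pairs is the device by which \cite{KPS24} reduce directed hypergraphs to undirected ones, and there the lift preserves each term exactly. For our terms it need not, and the results come from understanding how much it loses. If the costs of the pairs bound each term up to a constant factor, the sampling argument of \cite{KK24} gives cubic size. If the forbidden pairs determine each term, then at fixed arity we can reduce to monotone submodular functions on the pairs. If they do not, switches turn the discrepancy into a gate.

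Section~\ref{sec:prelim} collects the definitions and the results that we cite. Section~\ref{sec:ksub} introduces the lift and gates, and proves Theorem~\ref{thm:ksub}. Section~\ref{sec:dichotomy} proves Theorem~\ref{thm:dichotomy}, and Section~\ref{sec:threshold} proves Theorems~\ref{thm:threshold} and~\ref{thm:lattice}.

\section{Preliminaries}\label{sec:prelim}

We begin with instances and sketches. Throughout, $D$ is a finite set with $|D|\ge2$, $V$ is a set of $n\ge2$ variables, and $0<\eps<1$. The notation $\widetilde O$ hides factors polylogarithmic in $n/\eps$.

\begin{definition}
A \textbf{term} is a function $f:D^e\to\R_{\ge0}$, where $e\subseteq V$ is its \textbf{scope} and $|e|$ its \textbf{arity}. By adding dummy variables, we assume $|e|\ge2$. For $x\in D^V$ we write $f(x)$ for $f(x_e)$. An \textbf{instance} is a sum of terms $F=\sum_{i=1}^mf_i$, and for $w\in\R^m$ we write $F_w=\sum_iw_if_i$. It is an instance \textbf{over} a set $\Delta$ of functions if each term is a positive multiple of a member of $\Delta$ applied to distinct variables.
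\end{definition}

\begin{definition}
A \textbf{$(1\pm\eps)$-sketching scheme} for a class of instances assigns a bit string to each instance $F$ in the class. A fixed deterministic decoder, given the string and any $x\in D^V$, must return a number within $\eps F(x)$ of $F(x)$.
\end{definition}

We now turn to the extensions of submodularity. Operations on $D$ act on $D^e$ coordinatewise.

\begin{definition}
If $D$ is a lattice, $f$ is \textbf{submodular} if $f(x\wedge y)+f(x\vee y)\le f(x)+f(y)$ for all $x,y$.

On $D=\{0,1,\dots,k\}$, define commutative operations by $a\sqcap a=a\sqcup a=a$, $a\sqcap0=0$, $a\sqcup0=a$, and $a\sqcap b=a\sqcup b=0$ for distinct non-zero $a,b$. Then $f$ is \textbf{$k$-submodular} if for all $x,y$,
\[
f(x\sqcap y)+f(x\sqcup y)\le f(x)+f(y).
\]
For $k=2$ we write the non-zero labels as $+1,-1$ and call $f$ \textbf{bisubmodular}. Let $\sqcup_1$ agree with $\sqcup$, except that it maps the pair $\{+1,-1\}$ to $+1$. For $\alpha\in(0,1]$, $f$ is \textbf{$\alpha$-bisubmodular} if for all $x,y$,
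\[
f(x\sqcap y)+\alpha f(x\sqcup y)+(1-\alpha)f(x\sqcup_1y)\le f(x)+f(y).
\]
\end{definition}

An \emph{orthant} of $\{0,\dots,k\}^e$ is a set $\prod_{v\in e}\{0,a_v\}$ with all $a_v\ne0$, which we identify with $\{0,1\}^e$. If $x_v=0$, the \emph{marginal} of a label $a\neq0$ at $(x,v)$ is the change in $f(x)$ when $x_v$ is set to $a$.

\begin{theorem}[{\cite[Theorem 7]{WZ16}}]\label{thm:wz}
For $k\ge2$, a non-negative function is $k$-submodular if and only if it is submodular on every orthant and, at every $(x,v)$ with $x_v=0$, the marginals of any two distinct non-zero labels have a non-negative sum.
\end{theorem}

The next two statements describe finite-valued languages.

\begin{definition}
A \textbf{language} $\Gamma$ is a finite set of functions $D^s\to\mathbb Q$, of possibly different arities. Its \textbf{gadgets} form the smallest class which contains $\Gamma$ and is closed under renaming, identifying and adding dummy variables, non-negative rational combinations, adding rational constants, fixing a variable to a label, and minimizing over a variable. The language is a \textbf{core} if, for each $a\in D$, some weighted sum of functions from $\Gamma$ uses the label $a$ in all of its minimizers.
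\end{definition}

\begin{theorem}[\cite{HKP14,TZ16}]\label{thm:tz}
Let $\Gamma$ be a core. For every $a\in D$ there is a unary gadget $u_a$ whose unique minimizer is $a$. Moreover, one of the following holds.
\begin{enumerate}
\item There is a distribution $\omega$ on commutative operations $\circ:D^2\to D$, each with $a\circ a=a$ for all $a$, such that for all $f\in\Gamma$ and all $x,y$,
\begin{equation}\label{eq:fpol}
\E_{\circ\sim\omega}f(x\circ y)\le\tfrac12\bigl(f(x)+f(y)\bigr).
\end{equation}
\item There are distinct $a,b\in D$, a unary gadget $u$ whose set of minimizers is $\{a,b\}$, and a binary gadget $h$ with $h(a,b)=h(b,a)<h(a,a)=h(b,b)$.
\end{enumerate}
\end{theorem}

We call $\Gamma$ \textbf{tractable} if the first alternative holds. The second is condition (MC$'$) of \cite{TZ16}, applied to $\Gamma$ with variable fixing allowed. Finally, Section~\ref{sec:threshold} uses two sparsification theorems for set functions.

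\begin{theorem}[\cite{KPS24}, using \cite{JLLS23}]\label{thm:monotone}
Every sum of non-negative monotone submodular functions on a ground set of size $N$ has a $(1\pm\eps)$-sparsifier of size $\widetilde O(N/\eps^2)$.
\end{theorem}

\begin{theorem}[\cite{BCCHZ26}]\label{thm:bao}
Every sum of non-negative submodular functions on a ground set of size $N$ has a $(1\pm\eps)$-sparsifier of size $O(N^2\log(N)/\eps^2)$.
\end{theorem}

\section{\texorpdfstring{$k$}{k}-Submodular Sparsifiers}\label{sec:ksub}

This section proves Theorem~\ref{thm:ksub}. For each direction we first give a general criterion, which will be used again later, and then verify it for $k$-submodular functions. We start with the lift.

\begin{definition}
A \textbf{pair} is an assignment of labels to two distinct variables. Let $P$ be the set of all $\binom n2|D|^2$ pairs, and for $x\in D^V$ let $\vartheta(x)\subseteq P$ be the set of pairs that agree with $x$. For a term $f$ and a pair $p$ with both variables in the scope of $f$, define the \textbf{cost}
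\[
c_f(p)=\min\{f(y):p\in\vartheta(y)\}.
\]
For all other pairs, let $c_f(p)=0$. We call $f$ \textbf{$K$-pair-bounded} if $f(x)\le K\sum_{p\in\vartheta(x)}c_f(p)$ for all $x$.
\end{definition}

These costs generalize the directed minimum cuts used by Kenneth and Krauthgamer \cite{KK24}, and the next proof is their sampling argument.

\begin{theorem}\label{thm:sampling}
Let $K\ge1$. An instance with $K$-pair-bounded terms has a $(1\pm\eps)$-sparsifier of size $O(K|D|^2\log(|D|)\,n^3/\eps^2)$.
\end{theorem}

\begin{proof}
Let $\Lambda_p=\sum_ic_{f_i}(p)$ and $s_i=\sum_{p:\Lambda_p>0}c_{f_i}(p)/\Lambda_p$, so that $\sum_is_i\le|P|$. If $p\in\vartheta(x)$, then $\Lambda_p\le F(x)$. Hence
\[
f_i(x)\le K\sum_{p\in\vartheta(x)}c_{f_i}(p)\le Ks_iF(x).
\]
In particular, terms with $s_i=0$ vanish identically and can be dropped.

Put $\rho=3K\eps^{-2}\ln(8|D|^n)$ and $q_i=\min\{1,\rho s_i\}$. Independently for each $i$, let $w_i=1/q_i$ with probability $q_i$, and let $w_i=0$ otherwise. Fix $x$ with $F(x)>0$. Then $\E F_w(x)=F(x)$, and every summand $w_if_i(x)$ with $q_i<1$ lies in $[0,KF(x)/\rho]$. By Bernstein's inequality,
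\[
\Pr\bigl[|F_w(x)-F(x)|>\eps F(x)\bigr]\le2\exp\left(-\frac{\eps^2\rho}{3K}\right)=\frac1{4|D|^n}.
\]
There is no error when $F(x)=0$, so $w$ is a sparsifier with probability at least $3/4$. By Markov's inequality, its size is at most $4\rho|P|$ with probability at least $3/4$.
\end{proof}

\begin{theorem}\label{thm:semilattice}
Every non-negative $k$-submodular or $\alpha$-bisubmodular function is $2$-pair-bounded.
\end{theorem}

\begin{proof}
Write $y\preceq x$ if $y_v\in\{0,x_v\}$ for all $v$. The defining inequalities and non-negativity give $f(y\sqcap z)\le f(y)+f(z)$ for all $y,z$. If $y,z\preceq x$, then no coordinate has two distinct non-zero labels, so they also give $f(y\sqcup z)\le f(y)+f(z)$. In this case $y\sqcup z\preceq x$ as well.

Fix $x\in D^e$. For distinct $u,v\in e$, let $y^{uv}$ minimize $f$ among the assignments that agree with $x$ on $u$ and $v$. Let $z^u$ be the result of combining all the $y^{uv}$, $v\ne u$, with $\sqcap$. Then $z^u\preceq x$ and $z^u_u=x_u$, so combining all the $z^u$ with $\sqcup$ yields $x$. Therefore
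\[
f(x)\le\sum_uf(z^u)\le\sum_u\sum_{v\ne u}f(y^{uv})=2\sum_{p\in\vartheta(x)}c_f(p).\qedhere
\]
\end{proof}

For the lower bound, we isolate the following pattern.

\begin{definition}\label{def:gate}
Let $g$ be a non-negative function whose variables are partitioned into blocks $Z_1,\dots,Z_s,Y_1,Y_2$, where $s\ge2$. Suppose each block has two designated assignments, called \emph{active} and \emph{inactive}. We call $g$ a \textbf{gate} with parameters $\beta\ge\gamma>0$ if the following hold whenever every block has a designated assignment.
\begin{enumerate}
\item If at most one of $Z_1,\dots,Z_s$ is active, then $g=0$.
\item If all of $Z_1,\dots,Z_s$ are active, then $g=\beta-\gamma\cdot\one[Y_1\text{ and }Y_2\text{ are active}]$.
\end{enumerate}
\end{definition}

It matters that a gate may have two different non-zero values; compare the treatment of real-valued codes in \cite{KPS26}. The factor $1/\eps^2$ below comes from square-root fluctuations in a graph of degree $\Theta(1/\eps^2)$, as in the lower bound for graph cut sketches of \cite{ACKQWZ16}.

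\begin{theorem}\label{thm:gate}
Fix a gate $g$ with parameters $\beta,\gamma$. For all large $n$ and all $n^{-1/2}\le\eps\le\gamma/(100\beta)$, some sum of copies of $g$ on $n$ variables needs $\Omega(n^3/\eps^2)$ terms in every $(1\pm\eps)$-sparsifier. Every $(1\pm\eps)$-sketching scheme for such sums needs $\Omega(n^3/\eps^2)$ bits.
\end{theorem}

\begin{proof}
Let $r$ be the arity of $g$, and choose a prime $t$ with $n/(2r)\le t\le n/r$. For large $n$ we have $t\ge s$. Let
\[
d=\min\Bigl\{t,\ \Bigl\lfloor\Bigl(\frac{\gamma}{100\beta\eps}\Bigr)^2\Bigr\rfloor\Bigr\}=\Omega(1/\eps^2).
\]
Make $t$ disjoint copies of each block, indexed by $\F_t$. For all $i,j,a\in\F_t$ and all $b\in\{a+1,\dots,a+d\}$, include the term
\[
g\bigl(Z_1^{(i+j)},Z_2^{(i+2j)},\dots,Z_s^{(i+sj)},Y_1^{(a)},Y_2^{(b)}\bigr).
\]
The resulting sum $F$ has $m=t^3d=\Omega(n^3/\eps^2)$ terms. We claim that for all $w\in\R^m$ and $\theta\ge0$,
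\begin{equation}\label{eq:rigid}
|F_w(x)|\le\theta F(x)\text{ for all }x\quad\Longrightarrow\quad\|w\|_1\le\frac{\theta m}{8\eps}.
\end{equation}

To prove this, fix $(i,j)$ and consider the group of $td$ terms with these indices. Write their weights in a $t\times t$ matrix $W$, indexed by $(a,b)$ and padded with zeros. For $A,B\subseteq\F_t$, let $W(A,B)$ be the sum of the entries in $A\times B$. Let $x$ be the assignment in which the $s$ blocks $Z_\ell^{(i+\ell j)}$, the blocks $Y_1^{(a)}$ with $a\in A$, and the blocks $Y_2^{(b)}$ with $b\in B$ are active, and all other blocks are inactive.

If $(i',j')\ne(i,j)$, then $i'+\ell j'=i+\ell j$ for at most one $\ell\in\{1,\dots,s\}$. So all terms outside the group vanish at $x$, and
\[
F_w(x)=\beta\,W(\F_t,\F_t)-\gamma\,W(A,B),\qquad F(x)\le\beta td.
\]
Comparing with the case $A=\emptyset$ gives $|W(A,B)|\le2\theta(\beta/\gamma)td$ for all $A,B$. Splitting by signs, we obtain $\xi^TW\eta\le8\theta(\beta/\gamma)td$ for all $\xi,\eta\in\{-1,1\}^t$.

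Now choose $\eta$ uniformly at random, and choose $\xi$ to maximize $\xi^TW\eta$. Each row $W_a$ has at most $d$ non-zero entries, so the Khintchine and Cauchy--Schwarz inequalities give
\[
\E\,\xi^TW\eta=\sum_a\E|\langle W_a,\eta\rangle|\ge\sum_a\frac{\|W_a\|_2}{\sqrt2}\ge\frac1{\sqrt{2d}}\sum_{a,b}|W_{ab}|.
\]
It follows that $\sum_{a,b}|W_{ab}|\le12\theta(\beta/\gamma)\sqrt d\cdot td\le\theta td/(8\eps)$. Summing over the $t^2$ groups proves \eqref{eq:rigid}.

If $w$ is a $(1\pm\eps)$-sparsifier, apply \eqref{eq:rigid} to $w-\one$ with $\theta=\eps$. This shows that at most $m/8$ weights are zero.

For sketches, consider the $2^m$ instances $F_w$ with $w\in\{0,1\}^m$. If $F_w$ and $F_{w'}$ have the same sketch, then $|F_w-F_{w'}|\le2\eps F$ everywhere. By \eqref{eq:rigid}, $w$ and $w'$ then differ in at most $m/4$ positions. A Hamming ball of radius $m/4$ has at most $2^{5m/6}$ points, so there are at least $2^{m/6}$ different sketches.
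\end{proof}

It remains to find a gate in our classes. For $z\in\{-1,0,1\}^3$ and $y\in\{-1,0,1\}^2$, define
\begin{align*}
h(z)&=\max\{0,\ z_1+z_2,\ z_1+z_3,\ z_2+z_3,\ z_1+z_2+z_3\},\\
g(z,y)&=h(z)-\one[z=(1,1,1),\ y=(-1,-1)]+\one[y_1=1]+\one[y_2=1].
\end{align*}

\begin{theorem}\label{thm:example}
The function $g$ is bisubmodular, and is a gate with $\beta=3$ and $\gamma=1$. There are also $k$-submodular and $\alpha$-bisubmodular gates of arity five with these parameters, for all $k\ge3$ and $\alpha\in(0,1]$.
\end{theorem}

\begin{proof}
Let $h'$ be the maximum defining $h$ with its last entry removed. The two functions differ only at $(1,1,1)$, where $h=3$ and $h'=2$. So for each fixed $y$, the function $g(\cdot,y)$ equals $h$ or $h'$ plus a constant in $\{0,1,2\}$. In particular $0\le g\le5$.

We check the conditions of Theorem~\ref{thm:wz}. On an orthant, write $z_j=\pm s_j$ with $s_j\in\{0,1\}$. Up to symmetry there are four choices of signs:
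\[
\begin{array}{c|cccc}
\text{signs}&(+,+,+)&(+,+,-)&(+,-,-)&(-,-,-)\\\hline
h&s_1+s_2+s_3&s_1+s_2&s_1-s_1s_2s_3&0
\end{array}
\]
The negative of a monomial is submodular, so $h$ is submodular on each orthant. The second summand of $g$ is either zero or the negative of a monomial on an orthant, and the last two are modular.

Next consider the marginals. Both $h$ and $h'$ are maxima of linear functions, so by convexity the two marginals of $z_j$ have a non-negative sum. For $y_j$, the marginal of $+1$ is exactly $1$ and the marginal of $-1$ is at least $-1$. Thus $g$ is bisubmodular.

To see that $g$ is a gate, make each variable a block. Let $z_j$ be active at $+1$ and inactive at $-1$, and let $y_j$ be active at $-1$ and inactive at $0$. If at most one $z_j$ is active, then $g=h(z)=0$. If all three are active, then $g=3-\one[y=(-1,-1)]$.

For $k\ge3$, identify the labels $1,2$ with $+1,-1$, and let $\pi$ replace every label larger than $2$ by $0$. Consider $g(\pi(x))+5\,|\{v:x_v\ge3\}|$. On each orthant this is a submodular function plus a modular one. Each new label has marginal $5$, and the labels $1,2$ have marginals that are at least $-5$ and have a non-negative sum. The function is therefore $k$-submodular, and it is a gate because it extends $g$.

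Finally, let $f(x)=g(-x)$, which is again a bisubmodular gate. Since $h$ and $h'$ are non-decreasing, changing a coordinate from $0$ to $+1$ never decreases $g$. So changing a coordinate from $-1$ to $0$ never increases $f$. Given any assignments $x,x'$, obtain $\bar x,\bar x'$ by making this change at each $v$ with $\{x_v,x'_v\}=\{+1,-1\}$. Then
\[
f(x\sqcap x')+f(x\sqcup_1x')=f(\bar x\sqcap\bar x')+f(\bar x\sqcup\bar x')\le f(\bar x)+f(\bar x')\le f(x)+f(x').
\]
A convex combination of this inequality and bisubmodularity shows that $f$ is $\alpha$-bisubmodular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ksub}]
Theorems~\ref{thm:sampling} and~\ref{thm:semilattice} give the upper bounds. Theorems~\ref{thm:gate} and~\ref{thm:example} give the lower bounds.
\end{proof}

\begin{remark}
The sampling in Theorem~\ref{thm:sampling} runs in polynomial time once the pair costs are known. At fixed arity, they can be read from the tables of the terms. For a monotone $k$-submodular term of any arity, each cost is a single evaluation, with all other variables set to $0$. Thus polynomial size and time in the monotone case do not require the curvature assumption of \cite{KZ23}.
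\end{remark}

\section{Sparsifiers for Finite-Valued CSPs}\label{sec:dichotomy}

This section proves Theorem~\ref{thm:dichotomy}. A general tractable core comes with no analogue of the operations used in Theorem~\ref{thm:semilattice}, so we must derive pair-boundedness from \eqref{eq:fpol}. We first prove a statement about zeros, and then make it quantitative.

Fix a tractable core $\Gamma$, with $\omega$ as in Theorem~\ref{thm:tz}. Let $\calC$ be the class of all real-valued functions over $D$, of any arity, which satisfy \eqref{eq:fpol}. This class is closed under the gadget operations, even with real coefficients. For fixing a variable this uses $a\circ a=a$, and for minimization one applies \eqref{eq:fpol} to optimal extensions of $x$ and $y$. In particular, for each tuple $z$, the class contains the function $u_z(x)=\sum_vu_{z_v}(x_v)$, whose unique minimizer is $z$.

\begin{definition}
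A set $Y\subseteq D^s$ is \textbf{optimal} if it is the set of minimizers of some $f\in\calC$.
\end{definition}

By \eqref{eq:fpol}, an optimal set $Y$ is closed under every operation in the support of $\omega$. Also, for $g\in\calC$, the minimizers of $g$ over $Y$ form an optimal set, since they are the minimizers of $g+Mf$ for large $M$. The next proof finds an optimal set with two elements. Such sets also play a central role in \cite{TZ16}.

\begin{theorem}\label{thm:step}
Let $Y$ be optimal and $g\in\calC$. Suppose $z\in Y$ does not minimize $g$ over $Y$. Then there are $y\in Y$ and an operation $\circ$ in the support of $\omega$ such that $g(y)<g(z)$ and $y\circ z=z$.
\end{theorem}

\begin{proof}
By passing to a subset, assume that $Y$ is minimal among the optimal sets that contain $z$ and a point where $g$ is smaller than at $z$. For any $\psi\in\calC$ which $z$ does not minimize over $Y$, put
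\[
\lambda_\psi=\max_{y\in Y\setminus\{z\}}\frac{\psi(z)-\psi(y)}{u_z(y)-u_z(z)}>0.
\]
The minimizers of $\psi+\lambda_\psi u_z$ over $Y$ form an optimal set, which contains $z$ and a point where $\psi$ is smaller than at $z$.

First take $\psi=g$. By minimality, $g+\lambda_gu_z$ is constant on $Y$, so $g(y)<g(z)$ for every $y\in Y\setminus\{z\}$. Consequently, no proper optimal subset of $Y$ contains $z$ together with another point.

Now take $\psi=u_y$ for any $y\in Y\setminus\{z\}$. It follows that $u_y+\lambda_\psi u_z$ is constant on $Y$, so $y$ is the unique maximizer of $u_z$ on $Y$. As $y$ was arbitrary, $Y=\{y,z\}$.

Every operation in the support now has $y\circ z\in\{y,z\}$. They cannot all return $y$, since $u_z$ would then violate \eqref{eq:fpol}.
\end{proof}

\begin{theorem}\label{thm:three}
There is a constant $C\ge1$, depending only on $\omega$, with the following property. Let $f\in\calC$ be non-negative, with its variables partitioned into three blocks. Then for any assignments $a,a'$ to the first block, $b,b'$ to the second, and $c,c'$ to the third,
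\[
f(a,b,c)\le C\bigl(f(a',b,c)+f(a,b',c)+f(a,b,c')\bigr).
\]
\end{theorem}

\begin{proof}
Suppose first that the three values on the right are zero. We show that $f(a,b,c)=0$. Replace $a'$ by a tuple which minimizes $u_a(a')$ subject to $f(a',b,c)=0$, and assume for contradiction that $a'\ne a$. The set
\[
Y=\{(p,q,s):f(p,q,c)+f(p,b,s)=0\}
\]
is optimal, and contains both $z=(a',b,c)$ and $(a,b',c')$. Apply Theorem~\ref{thm:step} to the function $(p,q,s)\mapsto u_a(p)$. We get a point $(p,q,s)\in Y$ and an operation $\circ$ in the support with $u_a(p)<u_a(a')$, $q\circ b=b$, and $s\circ c=c$. The zero set of $f$ is optimal, so it contains
\[
(p,q,c)\circ(p,b,s)=(p,b,c).
\]
This contradicts the choice of $a'$.

For the general inequality, give each variable a type in $\{1,2,3\}\times D^2$, consisting of its block, its unprimed label, and its primed label. Identify variables of the same type, and add a dummy variable for each missing type. This leaves the four values unchanged. So it suffices to consider functions of $3|D|^2$ variables, evaluated at four fixed assignments.

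The non-negative members of $\calC$ on these variables form a cone defined by finitely many linear inequalities. This cone therefore has finitely many generators. For each generator, the first paragraph shows that the inequality holds with some finite constant. The largest of these constants works for the whole cone, by linearity.
\end{proof}

We pass from three blocks to pairs by a quantitative form of the induction of Baker and Pixley \cite{BP75}.

\begin{corollary}\label{cor:pairs}
There is a constant $\kappa$, depending only on $\omega$, with the following property. Let $f\in\calC$ be non-negative with scope $e$, fix $x\in D^e$, and let $\phi(I)=\min\{f(y):y_I=x_I\}$. Then for every $I\subseteq e$ with $|I|\ge2$,
\[
\phi(I)\le|I|^\kappa\max_{J\subseteq I,\ |J|=2}\phi(J).
\]
In particular, $f$ is $|e|^\kappa$-pair-bounded.
\end{corollary}

\begin{proof}
Let $\kappa=\log_{5/4}(3C)$, and use induction on $|I|$. The case $|I|=2$ is immediate. Otherwise, partition $I$ into $I_1,I_2,I_3$, each of size at least $\lfloor|I|/3\rfloor\ge|I|/5$. Minimizing $f$ over the variables outside $I$ gives a non-negative member of $\calC$. Apply Theorem~\ref{thm:three} to it, taking $(a,b,c)=x_I$ and choosing $a',b',c'$ optimally. This gives
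\[
\phi(I)\le3C\max_j\phi(I\setminus I_j).
\]
Since $2\le|I\setminus I_j|\le\frac45|I|$ and $3C(4/5)^\kappa=1$, the induction is complete.
\end{proof}

For the other side of the dichotomy, we use the standard reduction from cuts to not-all-equal constraints.

\begin{theorem}\label{thm:and}
Let $\Gamma$ be a core which is not tractable. There are distinct $a,b\in D$ such that, for every $r\ge2$, some non-negative gadget of arity $r$ is positive at $(a,\dots,a)$ and zero on the rest of $\{a,b\}^r$.
\end{theorem}

\begin{proof}
Take $a,b,u,h$ from the second alternative of Theorem~\ref{thm:tz}. Let $N_s$ be the set of non-constant tuples in $\{a,b\}^s$. For large $M$, the gadgets
\[
h(x_1,x_2)+M\sum_{j=1}^2u(x_j)\qquad\text{and}\qquad h(x_1,x_2)+h(x_2,x_3)+h(x_3,x_1)+M\sum_{j=1}^3u(x_j)
\]
have minimizer sets $N_2$ and $N_3$. After subtracting the minima, these are zero sets of non-negative gadgets.

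On zero sets, addition acts as conjunction and minimization acts as existential quantification. For $s\ge3$, a tuple $(x_1,\dots,x_{s+1})$ lies in $N_{s+1}$ exactly when there is $(y,y')\in N_2$ with $(x_1,\dots,x_{s-1},y)\in N_s$ and $(y',x_s,x_{s+1})\in N_3$. So every $N_s$ is the zero set of a non-negative gadget. Take the gadget for $N_{r+1}$ and fix its last variable to $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
The first part follows from Corollary~\ref{cor:pairs} and Theorem~\ref{thm:sampling}. For the second, apply the gadget of Theorem~\ref{thm:and} once to each set of $r$ variables. For any such set $S$, assign $a$ to $S$ and $b$ to all other variables. The term on $S$ is then the only positive term, so every sparsifier must keep it.
\end{proof}

\section{Quadratic versus Cubic Sparsifiers}\label{sec:threshold}

This section proves Theorems~\ref{thm:threshold} and~\ref{thm:lattice}. Until the last proof, $\Gamma$ is a tractable core. We begin with the case in which the lift loses nothing.

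\begin{definition}
The set of pairs \textbf{forbidden} by a term $f$ is $B_f=\{p\in P:c_f(p)>0\}$. We call $f$ \textbf{pair-determined} if $\vartheta(x)\cap B_f=\vartheta(y)\cap B_f$ implies $f(x)=f(y)$.
\end{definition}

By Corollary~\ref{cor:pairs}, every non-negative gadget $f$ satisfies
\begin{equation}\label{eq:zeros}
f(x)=0\quad\Longleftrightarrow\quad\vartheta(x)\cap B_f=\emptyset.
\end{equation}

\begin{theorem}\label{thm:quadratic}
Fix a finite set $\Delta$ of non-negative pair-determined gadgets. Every instance over $\Delta$ has a $(1\pm\eps)$-sparsifier of size $\widetilde O(n^2/\eps^2)$.
\end{theorem}

\begin{proof}
We write each term as a difference of two monotone submodular functions on $P$. Scale the members of $\Delta$ so that their non-zero values lie in $[1,K]$ for some $K\ge1$. Let $M\geq1$ bound the number of pairs that any of them forbids. Write the instance as $F=\sum_i\mu_if_i$, with $\mu_i>0$ and $f_i$ a copy of a member of $\Delta$, and put $B_i=B_{f_i}$.

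Since $f_i$ is pair-determined and satisfies \eqref{eq:zeros}, there is a function $\psi_i:2^{B_i}\to[0,K]$ with $\psi_i(\emptyset)=0$ and $\psi_i(\vartheta(x)\cap B_i)=f_i(x)$ for all $x$. On sets of size at most $M$, define
\[
H(S)=K|S|(2M-|S|).
\]
The marginals of $H$ are at least $K$, and they fall by $2K$ whenever $S$ gains an element. The marginals of $\psi_i$ lie in $[-K,K]$. Hence $H$ and $\psi_i+H$ are both monotone and submodular. The same is then true of
\[
G_i(S,T)=(\psi_i+H)(S\cap B_i)+H(T\cap B_i),
\]
regarded as a set function on two disjoint copies of $P$.

We have $G_i(\vartheta(x),\emptyset)-G_i(\emptyset,\vartheta(x))=f_i(x)$. Also, \eqref{eq:zeros} gives $H(\vartheta(x)\cap B_i)\le KM^2f_i(x)$, so
\[
G_i(\vartheta(x),\emptyset)+G_i(\emptyset,\vartheta(x))\le(1+2KM^2)f_i(x).
\]
Apply Theorem~\ref{thm:monotone} to $\sum_i\mu_iG_i$ with error $\eps/(1+2KM^2)$. The resulting weights have support $\widetilde O(n^2/\eps^2)$. Their absolute errors at $(\vartheta(x),\emptyset)$ and $(\emptyset,\vartheta(x))$ add up to at most $\eps F(x)$, so they also form a sparsifier of $F$.
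\end{proof}

For the converse, we build a gate out of any gadget which is not pair-determined.

\begin{definition}
A \textbf{switch} for $a\in D$ is a non-negative gadget $\sigma_a(z,p)$, where $p$ is a variable and $z$ is a block of variables with two designated assignments, \emph{on} and \emph{off}. We require that $\sigma_a(\mathrm{off},p)=0$ for all $p$, and that $\sigma_a(\mathrm{on},p)=0$ exactly when $p=a$. The language \textbf{has switches} if it has one for every label.
\end{definition}

\begin{remark}
On $\{0,1\}$, the directed cut functions $z(1-p)$ and $p(1-z)$ are switches. On $\{0,\dots,k\}$ with $k\geq2$, fix $a\ne0$, and let $\chi(p)$ be $-1$ if $p=a$, $0$ if $p=0$, and $1$ otherwise. The function $\max\{0,\chi(z)+\chi(p)\}$ is $k$-submodular by Theorem~\ref{thm:wz}; it is the relaxation of a two-literal clause used in \cite{IWY16}. It is a switch for $a$, which is off at $z=a$ and on at any $z\notin\{0,a\}$. At $z=0$ it forces $p\in\{0,a\}$, so two such functions with different labels $a$ give a switch for $0$.
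\end{remark}

\begin{theorem}\label{thm:converse}
If $\Gamma$ has switches and some non-negative gadget $f$ is not pair-determined, then some gadget is a gate.
\end{theorem}

\begin{proof}
Let $e$ be the scope of $f$. Choose $x,x'\in D^e$ which contain the same forbidden pairs and have $f(x)>f(x')$. Let $R$ be the set of variables where they agree, and let $Q=e\setminus R$, which is non-empty.

A pair of $x$ involving a variable of $Q$ does not occur in $x'$, so it is not forbidden. Since $f(x)>0$, some pair of $x$ is forbidden by \eqref{eq:zeros}, and hence $|R|\ge2$. Also, for each $v\in R$, no pair of $x$ within $Q\cup\{v\}$ is forbidden. By Corollary~\ref{cor:pairs}, some zero of $f$ therefore agrees with $x$ on $Q\cup\{v\}$.

Choose $M$ so that each non-zero value of each $M\sigma_a$ exceeds $\max f$. Using a new block of variables for every switch, define the gadget
\[
g=\min_{p\in D^e}\Bigl(f(p)+M\sum_{v\in R}\sigma_{x_v}(Z_v,p_v)+M\sum_{j=1}^2\sum_{v\in Q}\sigma_{x_v}(Y_{j,v},p_v)\Bigr).
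\]
When every switch is on or off, $g$ is the minimum of $f$ over the assignments which agree with $x$ on each variable having a switch that is on.

Call $Z_v$ active when it is on, and inactive when it is off. Call the block $Y_j=(Y_{j,v})_{v\in Q}$ active when all its switches are \emph{off}, and inactive when all are on. If at most one $Z_v$ is active, the zeros found above show that $g=0$. Now suppose that all $Z_v$ are active. If $Y_1$ or $Y_2$ is inactive, then $g=f(x)$. If both are active, then $0\le g\le f(x')<f(x)$. So $g$ is a gate with $\beta=f(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
In the second case, the upper bound is Theorem~\ref{thm:dichotomy}, and the lower bound follows from Theorems~\ref{thm:converse} and~\ref{thm:gate}.

In the first case, the upper bound is Theorem~\ref{thm:quadratic}. For the lower bound, take distinct labels $a,b$. On designated assignments, the gadget $\min_p(\sigma_a(z,p)+\sigma_b(z',p))$ is positive exactly when both switches are on. Make $\Omega(n)$ copies of $z$ and of $z'$, and apply the gadget to every combination of a copy of $z$ and a copy of $z'$. Each of these $\Omega(n^2)$ terms is the only positive one when its two blocks are on and all others are off.
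\end{proof}

We finish with lattices. Here a different lift, onto only $O(n)$ elements, preserves every term exactly. Its last step is the standard extension of a submodular function from a ring family to all sets (see \cite{Sch03}).

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
Let $U=V\times D\times\{0,1\}$. Say that $x\in D^V$ \emph{fits} a set $S\subseteq U$ if $a\le x_v$ whenever $(v,a,0)\in S$, and $x_v\le b$ whenever $(v,b,1)\notin S$. If $x$ fits $S$ and $y$ fits $T$, then $x\vee y$ fits $S\cup T$ and $x\wedge y$ fits $S\cap T$. So the family $\calR$ of sets fitted by some assignment is closed under union and intersection. For the same reason, if $f$ is a submodular term, then
\[
\psi(S)=\min\{f(x):x\text{ fits }S\}
\]
is submodular on $\calR$.

The top assignment fits $U$, so every $S\subseteq U$ has a smallest superset $\overline S$ in $\calR$. Let $M=\max f$. The function $\Psi(S)=\psi(S)+M|S|$ is monotone and submodular on $\calR$. Since $\overline{S\cup T}=\overline S\cup\overline T$ and $\overline{S\cap T}\subseteq\overline S\cap\overline T$, the function $S\mapsto\Psi(\overline S)$ is submodular on $2^U$. Hence
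\[
\hat f(S)=\Psi(\overline S)-M|S|
\]
is a non-negative submodular set function.

Each assignment $x$ is the only one which fits the set
\[
S_x=\{(v,a,0):a\le x_v\}\cup\{(v,b,1):x_v\not\le b\}.
\]
Therefore $\hat f(S_x)=f(x)$. Any sparsifier of $\sum_i\hat f_i$ is thus a sparsifier of $\sum_if_i$, and Theorem~\ref{thm:bao} with $N=2|D|n$ completes the proof.
\end{proof}

\end{document}
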